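# The sharp rate in the renewal theorem for sampling without replacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draw weights $w_1,\dots,w_N$ of total mass one without replacement until their sum reaches a level $q$, and let $\varphi_i$ be the probability that item $i$ is the last one drawn. The vector $\varphi$ is the Shapley–Shubik index of a weighted majority game. Neyman [*Ann. Probab.* **10** (1982) 464–481] proved that $\varphi$ is close to $w$ when all weights are small, but gave no rate. We determine the rate. We first show that $\|\varphi-w\|_1\le 400\|w\|_2/\sqrt{q(1-q)}$. We then show that, for arbitrary weights, the indices of all but the $k$ heaviest items are proportional to their weights up to a total error of order $(kq(1-q))^{-1/2}$. Both bounds are optimal up to constants. In particular, the linear rate conjectured by Kurz is false.

**Keywords:** martingales; renewal theorem; sampling without replacement; Shapley value; weighted majority games

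## 1. Introduction

In a renewal process, the step that crosses a distant level is approximately size-biased. Much less is known when the steps are drawn without replacement from a finite population. Yet the question is a basic one in game theory. The law of the crossing item is the power index of Shapley and Shubik [18], and its size-biasing is the statement that voting power is proportional to voting weight. This statement underlies the value theory of large games (Aumann and Shapley [1], Neyman [12, 14]) and the design of voting rules. This paper is about the size of the error in it.

### Setting and notations

Let $N\ge2$, let $w_1\ge\dots\ge w_N>0$ sum to one, and let $q\in(0,1)$. Items of weight zero play no role and may be deleted. We write
$$\Delta=w_1,\qquad H=\sum_i w_i^2,\qquad v=q(1-q),\qquad W_k=\sum_{j>k}w_j .$$
Note that $H\le\Delta$, $w_j\le 1/j$ and $v\le\min(q,1-q,1/4)$.

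Following Owen [15], we generate the order of the draws with independent uniform times $T_1,\dots,T_N$ in $[0,1]$. Let
$$S(t)=\sum_i w_i\mathbf 1\{T_i\le t\},\qquad \tau=\min\{t:S(t)\ge q\},\qquad \varphi_i=\mathbb P(T_i=\tau).$$
We write $S^{(i)}$ for the sum $S$ without item $i$, and $S^{(ij)}$ for the sum without items $i$ and $j$. Item $i$ crosses the level exactly when $S^{(i)}(T_i)$ lies in the window
$$I_i=[q-w_i,q).$$
Requiring $S(t)>q$ instead would give the same problem with level $1-q$, by reversing the order. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ apply to vectors. The norms $\|\cdot\|_{L^p}$ apply to random variables and to functions on $[0,1]$.

### Previous work

Shapiro and Shapley [17] and Milnor and Shapley [11] found the limiting indices of finitely many large players in an ocean of small ones. Controlling all the small players together is harder, because their weights may live on many scales and have arbitrary arithmetic relations. The fundamental result is due to Neyman [13].

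**Proposition 1.1 (Neyman's renewal theorem).** *For every $\varepsilon>0$ there are $\delta>0$ and $K>0$ such that $\|\varphi-w\|_1<\varepsilon$ whenever $\Delta<\delta$ and $K\Delta<q<1-K\Delta$.*

Berbee [4] treated countably many weights, and Neyman [14] treated games with both atoms and an ocean. Lindner and Machover [9] applied Proposition 1.1 to Penrose's limit theorem. These are limit theorems without a rate. For the nucleolus, another power index, a rate is known (Kurz, Napel and Nohn [8]).

**Proposition 1.2.** *The nucleolus $x$ of the weighted majority game with weights $w$ and quota $q$ satisfies $\|x-w\|_1\le2\Delta/\min(q,1-q)$.*

Kurz [7] conjectured that $\varphi$ obeys an inequality of the same form, with another numerical constant. In computer science, work on the inverse Shapley value problem (De, Diakonikolas and Servedio [5], Bennett et al. [3]) has produced structural estimates for $\varphi$, in Euclidean norm and under restrictions on the game. To our knowledge, the correct rate in Proposition 1.1 was not known, even for $q=1/2$. Our proofs use neither of the two propositions.

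### Contributions and outline

We start from the method of Serfling [16] and of Bardenet and Maillard [2]. A sum drawn without replacement becomes a martingale when it is normalized by the size of what remains. A maximal inequality then controls the conditional law of the next draw at all times. In Section 2, we use this to bound the time that $S$ spends in a short window.

In Section 3, we compare the items two at a time and obtain (Theorem 3.4)
$$\|\varphi-w\|_1\le400\sqrt{H/v}\le 400\sqrt{\Delta/v}.$$
Thus $K$ of order $\varepsilon^{-2}$ suffices in Proposition 1.1. As in a Bernstein bound, the largest weight is replaced by a second moment. We deduce a renewal theorem for i.i.d. steps whose rate is uniform in the step distribution.

In Section 4, we prove a bound that needs no smallness of the weights (Theorem 4.2). Outside the $k$ heaviest items, $\varphi$ is proportional to $w$ up to an error $C/\sqrt{kv}$. Section 5 shows that both rates are optimal, and Section 6 discusses consequences and open questions.

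### Illustration

Take $q=1/2$, an even number $n$ of equal voters, and a crowd of tiny voters whose total weight is negligible. The crowd matters only as a tie-breaker. Its total index is the probability that exactly half of the large voters have arrived at time $1/2$. In the limit described in Section 5, we obtain the following values.

| $n$ | $10$ | $100$ | $1000$ | $10000$ |
|---|---|---|---|---|
| $\lVert\varphi-w\rVert_1$ | 0.492 | 0.159 | 0.050 | 0.016 |
| bound of Proposition 1.2 | 0.4 | 0.04 | 0.004 | 0.0004 |
| $\sqrt{H/v}$ | 0.632 | 0.200 | 0.063 | 0.020 |

The error follows the last row, and not the linear rate of the nucleolus.

## 2. Serfling's martingale and sojourn times

In this section, we recall the forward martingale of [16] and [2, Lemma 2.1] in continuous time, and we derive the estimate on which the paper rests. Let $\mathcal F_t$ be generated by the events $\{T_i\le s\}$ for $s\le t$. Given numbers $a_i\in[0,1]$ with sum $A>0$, set
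$$Y(t)=\frac1{1-t}\sum_i a_i\mathbf 1\{T_i>t\},\qquad 0\le t<1 .$$
Since $T_i$ has hazard rate $1/(1-t)$, the quantity $Y(t)$ is the conditional rate at which the mass $a$ is being drawn.

**Lemma 2.1.** *The process $Y$ is a martingale, and for all $u\in(0,1]$,*
$$\mathbb P\Big(\inf_{t\le1-u}Y(t)\le A/2\Big)\le e^{-uA/8}.$$

*Proof.* For $s\le t$, we have $\mathbb P(T_i>t\mid\mathcal F_s)=\mathbf 1\{T_i>s\}(1-t)/(1-s)$, which is the martingale property. Hence $e^{-uY(t)/2}$ is a right-continuous submartingale. Since $1-e^{-a/2}\ge3a/8$ on $[0,1]$,
$$\mathbb E\,e^{-uY(1-u)/2}=\prod_i\big(1-u(1-e^{-a_i/2})\big)\le e^{-3uA/8}.$$
Doob's maximal inequality bounds the probability in the statement by $e^{uA/4}e^{-3uA/8}$. ∎

Bardenet and Maillard [2, Lemma 3.3] use a maximal inequality to control the conditional variance along the whole sample. We use Lemma 2.1 in the same way to keep the conditional rate large. This forces the sum to leave any window quickly. The next result holds for any finite family of positive weights, whatever their total.

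**Proposition 2.2.** *Let $I$ be a half-open interval of length $\delta>0$. Let $A=\sum_i\min(w_i/\delta,1)$ and $\ell=\int_0^1\mathbf 1\{S(t)\in I\}\,dt$. Then, for all integers $p\ge1$,*
$$\|\ell\|_{L^p}\le 12\,(p!)^{1/p}/A .$$

*Proof.* Take $a_i=\min(w_i/\delta,1)$, and let
$$\kappa(t)=\mathbf 1\{S(t)\in I\}\,Y(t),\qquad K=\int_0^1\kappa(t)\,dt.$$
Consider the items that arrive while the current sum is in $I$. Without the last of them, their total weight is less than $\delta$. Their total $a$-mass is therefore at most $2$.

On the event $\{T_i>t\}$, and given $\mathcal F_t$, the time $T_i$ is uniform on $(t,1)$ and independent of $S^{(i)}$. On this event, both
$$\mathbb P\big(S^{(i)}(T_i)\in I\mid\mathcal F_t\big)\quad\text{and}\quad \mathbb E\Big[\int_t^1\frac{\mathbf 1\{T_i>s,\ S(s)\in I\}}{1-s}\,ds\ \Big|\ \mathcal F_t\Big]$$
equal $(1-t)^{-1}\int_t^1\mathbb P(S^{(i)}(s)\in I\mid\mathcal F_t)\,ds$. Multiplying by $a_i$ and summing gives
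$$\mathbb E\Big[\int_t^1\kappa(s)\,ds\ \Big|\ \mathcal F_t\Big]=\mathbb E\Big[\sum_ia_i\mathbf 1\{T_i>t,\ S^{(i)}(T_i)\in I\}\ \Big|\ \mathcal F_t\Big]\le2 .$$
We now use the moment argument of Khas'minskii [6]. Conditioning successively, from the latest time to the earliest,
$$\mathbb EK^p=p!\int_{t_1<\dots<t_p}\mathbb E\big[\kappa(t_1)\cdots\kappa(t_p)\big]\,dt_1\cdots dt_p\le p!\,2^p .$$

Let $\sigma=\inf\{t:Y(t)\le A/2\}$. Lemma 2.1 gives $\mathbb P(1-\sigma>u)\le e^{-uA/8}$, so that $\mathbb E(1-\sigma)^p\le p!\,(8/A)^p$. Before time $\sigma$ we have $Y>A/2$. Hence $\ell\le(1-\sigma)+2K/A$, and Minkowski's inequality concludes the proof. ∎

We apply this to the time during which item $j$ would cross the level if it arrived, namely
$$\ell_j=\int_0^1\mathbf 1\{S^{(j)}(t)\in I_j\}\,dt .$$

**Corollary 2.3.** *For every $j$,*
$$\|\ell_j\|_{L^2}\le18\min(1/j,\ w_j+H)\qquad\text{and}\qquad\|\ell_j\|_{L^8}\le47/j .$$

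*Proof.* Let $n_j=\sum_i\min(w_i/w_j,1)$. The ordering of the weights gives $n_j\ge j$. Jensen's inequality gives
$$n_j\ge\sum_i\frac{w_i}{w_j+w_i}\ge\frac1{w_j+H}.$$
Apply Proposition 2.2 to the items other than $j$, for which $A=n_j-1$. With $c_p=12(p!)^{1/p}$, and since $\ell_j\le1$, we get
$$\|\ell_j\|_{L^p}\le\min\Big(1,\frac{c_p}{n_j-1}\Big)\le\frac{c_p+1}{n_j}.$$
Finally, $c_2<17$ and $c_8<46$. ∎

## 3. A renewal inequality with the sharp rate

It is convenient to discount crossings that occur very early or very late. We call *cutoff* a continuous, piecewise linear function $\chi:[0,1]\to[0,1]$ with $\chi(0)=\chi(1)=0$. Given a cutoff, let
$$p_i=\mathbb E\big[\chi(\tau)\mathbf 1\{T_i=\tau\}\big]=\int_0^1\chi(t)\,\mathbb P\big(S^{(i)}(t)\in I_i\big)\,dt .$$
Then $0\le p_i\le\varphi_i$ and $\|\varphi-p\|_1=1-\mathbb E\chi(\tau)$. Our cutoffs will be built from the functions
$$\chi_s(t)=\min\Big(1,\ \frac t{sq},\ \frac{1-t}{s(1-q)}\Big),\qquad 0<s\le1,$$
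which satisfy
$$\|\chi_s'\|_{L^2}^2=\frac1{sv},\qquad\|\chi_s'\|_{L^\infty}\le\frac1{sv}.\tag{1}$$

Write $D_if(x)=f(x+w_i)-f(x)$. Let $g(x)=\mathbf 1\{x\ge q\}$ and $G(x)=(x-q)_+$, and define
$$h_{j,t}=g+tD_jg-\frac{D_jG}{w_j}.$$
This function compares a jump $w_j$ made with probability $t$ to a jump uniform on $[0,w_j]$. A direct computation gives
$$h_{j,t}(x)=\Big(t-\frac{x+w_j-q}{w_j}\Big)\mathbf 1\{x\in I_j\},\qquad\text{so that}\qquad|h_{j,t}|\le\mathbf 1_{I_j}.\tag{2}$$
Finally, set $R_{jj}=0$ and, for $i\ne j$,
$$d_{ij}(t)=\mathbb E\,D_ih_{j,t}\big(S^{(ij)}(t)\big),\qquad R_{ij}=\int_0^1\chi(t)\,d_{ij}(t)\,dt .$$
These remainders measure the failure of proportionality exactly.

**Lemma 3.1.** *For all $i$ and $j$,*
$$w_jp_i-w_ip_j=w_jR_{ij}-w_iR_{ji}.$$

*Proof.* Assume $i\neq j$, the other case being trivial. Note that $\mathbf 1_{I_i}=D_ig$. Averaging over whether $j$ has arrived by time $t$,
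$$\mathbb P\big(S^{(i)}(t)\in I_i\big)=\mathbb E\,D_i(g+tD_jg)\big(S^{(ij)}(t)\big)=d_{ij}(t)+\frac1{w_j}\,\mathbb E\,D_iD_jG\big(S^{(ij)}(t)\big).$$
Therefore
$$w_j(p_i-R_{ij})=\int_0^1\chi(t)\,\mathbb E\,D_iD_jG\big(S^{(ij)}(t)\big)\,dt,$$
and the right-hand side is symmetric in $i$ and $j$. ∎

The next lemma bounds each column of $R$ in two ways. Neither bound involves the number of items.

**Lemma 3.2.** *Fix $j$.*

(i) $\big|\sum_iR_{ij}\big|\le(1+\|\chi'\|_{L^\infty})\,\mathbb E\ell_j$.

(ii) *Let $B\subset[0,1]$ be a Borel set containing $\{\chi\neq0\}$, and let $L=\int_Bh_{j,t}(S^{(j)}(t))\,dt$. Then $R_{ij}=\mathbb E[L\chi'(T_i)]$ for all $i\ne j$.*

(iii) $\big(\sum_iR_{ij}^2\big)^{1/2}\le\|\chi'\|_{L^2}\|\ell_j\|_{L^2}$.

*Proof.* For a fixed function $f$, the expectation $\mathbb Ef(S^{(j)}(t))$ is affine in the arrival probability of each item. Its derivative in $t$ is therefore $\sum_{i\ne j}\mathbb ED_if(S^{(ij)}(t))$. Let
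$$u(t)=\mathbb E\,h_{j,t}(S^{(j)}(t)),\qquad\pi(t)=\mathbb P(S^{(j)}(t)\in I_j).$$
By (2), we have $\partial_th_{j,t}=\mathbf 1_{I_j}$ and $|u|\le\pi$. Thus $\sum_{i\neq j}d_{ij}=u'-\pi$, and an integration by parts gives
$$\sum_iR_{ij}=-\int_0^1\chi'u-\int_0^1\chi\pi.$$
Since $\int_0^1\pi=\mathbb E\ell_j$, this proves (i).

For (ii), condition on $T_i=s$. Item $i$ is then present at time $t$ exactly when $s\le t$, so that
$$\mathbb E[L\mid T_i=s]=c+\int_B\mathbf 1\{s\le t\}\,d_{ij}(t)\,dt,$$
where $c$ does not depend on $s$. Multiply by $\chi'(s)$ and integrate over $s$. The constant disappears because $\chi(0)=\chi(1)$. What remains is $\int_B\chi(t)d_{ij}(t)\,dt=R_{ij}$.

For (iii), take $B=[0,1]$, so that $|L|\le\ell_j$ by (2). The variables $\chi'(T_i)$ are independent and centered, with variance $\|\chi'\|_{L^2}^2$. The claim follows from (ii) and Bessel's inequality. ∎

Passing from (iii) to a sum of absolute values costs the square root of the number of terms, so we cannot treat all the items at once. We instead group them by rank, and compare each group with the whole tail that starts at that group. For $0\le k<N$ and $m>k$, let
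$$\tilde\rho_k=\frac1{W_k}\sum_{j>k}p_j,\qquad b(k,m)=\sum_{j>k}\frac{w_j}{W_k}\Big(\Big|\sum_iR_{ij}\Big|+\sum_{i\le m}|R_{ij}|\Big).$$
Here and below, item indices never exceed $N$.

**Proposition 3.3.** *For any integers $0\le k_0<k_1<\cdots$ with $k_0<N$,*
$$\sum_{j>k_0}|p_j-\tilde\rho_{k_0}w_j|\le2\sum_{l:\,k_l<N}b(k_l,k_{l+1}).$$

*Proof.* Let $j>k$. Summing the identity of Lemma 3.1 over $i>k$ and dividing by $W_k$ gives
$$p_j-\tilde\rho_kw_j=-\frac{w_j}{W_k}\sum_{i>k}R_{ij}+\sum_{i>k}\frac{w_i}{W_k}R_{ji}.\tag{3}$$
The first sum may have very many terms, but we can pass to its complement:
$$\Big|\sum_{i>k}R_{ij}\Big|\le\Big|\sum_iR_{ij}\Big|+\sum_{i\le k}|R_{ij}|.$$
Take absolute values in (3), sum over $k<j\le m$, and exchange the names of $i$ and $j$ in the last term. This yields
$$\sum_{k<j\le m}|p_j-\tilde\rho_kw_j|\le b(k,m).\tag{4}$$

Now let $E_k=\sum_{j>k}|p_j-\tilde\rho_kw_j|$. If $m\ge N$, then $E_k\le b(k,m)$ by (4). If $m<N$, we use that the numbers $p_j-\tilde\rho_kw_j$, $j>k$, sum to zero. Together with (4), this gives
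$$|\tilde\rho_m-\tilde\rho_k|\,W_m=\Big|\sum_{j>m}(p_j-\tilde\rho_kw_j)\Big|\le b(k,m).$$
By the triangle inequality, $E_k\le2b(k,m)+E_m$. It remains to iterate along the sequence $(k_l)$. ∎

We can now state our first main result.

**Theorem 3.4 (Renewal inequality).** *For all weights and all $q\in(0,1)$,*
$$\|\varphi-w\|_1\le\frac{400\,\|w\|_2}{\sqrt{q(1-q)}}\qquad\text{and}\qquad\|\varphi-w\|_2\le\frac{120\,\|w\|_2^2}{q(1-q)}.$$

*Proof.* Let $\varepsilon=\sqrt{H/v}$ and $\chi=\chi_{1/2}$. The variable $S(t)$ has mean $t$ and variance $t(1-t)H$. By Chebyshev's inequality,
$$1-\mathbb E\chi(\tau)\le\mathbb P\big(S(\tfrac q2)\ge q\big)+\mathbb P\big(S(\tfrac{1+q}2)<q\big)\le\frac{2H}q+\frac{2H}{1-q}=2\varepsilon^2 .$$
Since $\tilde\rho_0=\mathbb E\chi(\tau)$, it follows that
$$\|\varphi-p\|_1+\|\tilde\rho_0w-w\|_1\le4\varepsilon^2.\tag{5}$$

By (1), $1+\|\chi'\|_{L^\infty}\le9/(4v)$ and $\|\chi'\|_{L^2}^2=2/v$. Lemma 3.2 and the Cauchy–Schwarz inequality then give
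$$b(k,m)\le\lambda_k\Big(\frac9{4v}+\sqrt{\frac{2m}v}\Big),\qquad\text{where }\ \lambda_k=\sum_{j>k}\frac{w_j}{W_k}\|\ell_j\|_{L^2}.$$
By Corollary 2.3,
$$\lambda_0\le18\sum_jw_j(w_j+H)=36H,\qquad\lambda_k\le18/k\quad(k\ge1).$$

For the first bound we may assume $\varepsilon\le1/200$, since $\|\varphi-w\|_1\le2$. Take $k_0=0$ and $k_l=2^{l-1}\lceil1/H\rceil$ for $l\ge1$. As $H\le\varepsilon^2/4$, we have $k_1\le1.01/H$, whence
$$b(0,k_1)\le81\varepsilon^2+52\varepsilon.$$
For $l\ge1$, we have $1/(k_lv)\le2^{1-l}\varepsilon^2$, whence
$$b(k_l,2k_l)\le\frac{40.5}{k_lv}+\frac{36}{\sqrt{k_lv}}\le40.5\cdot2^{1-l}\varepsilon^2+36\cdot2^{(1-l)/2}\varepsilon .$$
The sum of these terms over $l\geq1$ is at most $81\varepsilon^2+123\varepsilon$. Proposition 3.3 and (5) give
$$\|\varphi-w\|_1\le2(162\varepsilon^2+175\varepsilon)+4\varepsilon^2\le400\varepsilon .$$

For the second bound, take Euclidean norms in (3) with $k=0$. We bound the first term by its $\ell_1$ norm and Lemma 3.2(i). We bound the second by the triangle inequality and Lemma 3.2(iii). This gives
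$$\|p-\tilde\rho_0w\|_2\le\lambda_0\Big(\frac9{4v}+\sqrt{\frac2v}\Big)\le\frac{3\lambda_0}v\le108\,\varepsilon^2,$$
and (5) concludes the proof. ∎

The Shapley value is linear in the game. Integrating Theorem 3.4 over $q$ thus gives a quantitative form of the main result of Neyman [12].

**Corollary 3.5.** *Let $\mu$ be a finite signed measure on $(0,1)$, and let $f(x)=\int\mathbf 1\{q\le x\}\,\mu(dq)$. The Shapley value $\psi$ of the game in which a coalition of weight $x$ is worth $f(x)$ satisfies*
$$\|\psi-f(1)w\|_1\le\int\min\Big(2,\ \frac{400\|w\|_2}{\sqrt{q(1-q)}}\Big)\,|\mu|(dq).$$

Letting the population grow, we also obtain a result for ordinary renewal processes.

**Corollary 3.6.** *Let $X,X_1,X_2,\dots$ be i.i.d. and nonnegative, with $0<\mathbb EX^2<\infty$. For $t>0$, let $\nu$ be the first $n$ such that $X_1+\dots+X_n\ge t$. Then, for every Borel set $B$,*
$$\Big|\mathbb P(X_\nu\in B)-\frac{\mathbb E[X\mathbf 1_B(X)]}{\mathbb EX}\Big|\le200\sqrt{\frac{\mathbb EX^2}{t\,\mathbb EX}}.$$

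*Proof.* Let $\Sigma=X_1+\dots+X_N$. On the event $\{\Sigma>t\}$, consider the weights $w_i=X_i/\Sigma$, left unsorted, and the level $q=t/\Sigma$. By exchangeability,
$$\mathbb P(X_\nu\in B,\ \Sigma>t)=\mathbb E\Big[\mathbf 1\{\Sigma>t\}\sum_i\varphi_i\mathbf 1_B(X_i)\Big].$$
Replacing $\varphi$ by $w$ changes the inner sum by at most $\frac12\|\varphi-w\|_1\le\min(1,200\sqrt{H/v})$. As $N\to\infty$, almost surely $\Sigma\to\infty$ and
$$\frac Hv=\frac{\sum_iX_i^2}{t(\Sigma-t)}\to\frac{\mathbb EX^2}{t\,\mathbb EX},\qquad\sum_iw_i\mathbf 1_B(X_i)\to\frac{\mathbb E[X\mathbf 1_B(X)]}{\mathbb EX}.$$
We conclude by dominated convergence. ∎

**Remark 3.7.** Corollary 3.6 needs no non-lattice or smoothness assumption. Neyman [13] deduced a uniform renewal theorem, without a rate, from Proposition 1.1.

## 4. An inequality for arbitrary weights

Theorem 3.4 says nothing when a few items hold a fixed share of the weight. We now show that the remaining items still share their power proportionally.

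The new difficulty is that $\tau$ need not be concentrated, so the cutoff must be steeper. A direct use of Lemma 3.2(iii) would then lose in the rate. We avoid this by splitting the cutoff into dyadic pieces, and using that early and late visits to the window are rare.

**Lemma 4.1.** *Assume $kv\ge4$. Let $s_0$ be the power of two such that $s_0\le(kv)^{-1/2}<2s_0$, and take $\chi=\chi_{s_0}$. Then, for all $j>k$ and $m\ge k$,*
$$\sum_{i\le m}|R_{ij}|\le\frac{2000}j\sqrt{\frac mv}.$$

*Proof.* We have $s_0\le1/2$, and
$$\chi_{s_0}=\chi_1+\sum_{s\in\{1/2,\,1/4,\,\dots,\,s_0\}}(\chi_s-\chi_{2s}).$$
Each term is a cutoff, and $R_{ij}$ is linear in the cutoff. By Lemma 3.2(iii), (1) and Corollary 2.3, the term $\chi_1$ contributes at most $18j^{-1}\sqrt{m/v}$.

Fix $s$, and let $R^s_{ij}$ be the remainders for the cutoff $\chi_s-\chi_{2s}$. This cutoff vanishes outside
$$B=[0,2sq]\cup[1-2s(1-q),1].$$
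Its derivative $\xi$ has modulus $1/(2sq)$ on the first interval and $1/(2s(1-q))$ on the second. With $\beta=1/(2sv)$, we thus have $\int\xi^2=\beta$ and $|\xi|\le\beta$. Moreover, $\beta\le\sqrt{k/v}\le k\le m$.

Let $c_i$ be the sign of $R^s_{ij}$, and let $U=\sum_{i\le m,\,i\ne j}c_i\xi(T_i)$. This is a sum of independent centered variables, so that
$$\mathbb EU^4\le m\beta^3+3m^2\beta^2\le4m^2\beta^2,\qquad\text{that is,}\qquad\|U\|_{L^4}\le\sqrt{\frac m{sv}}.$$

Let $\mathcal E$ be the event that $S^{(j)}(t)\in I_j$ for some $t\in B$. Note that $w_j\le1/k\le v/4$. A visit during the first interval of $B$ forces $S^{(j)}(2sq)\ge q/2$. A visit during the second forces the weight not yet drawn at time $1-2s(1-q)$ to exceed $(1-q)/2$. By Markov's inequality, each of these events has probability at most $4s$. Hence $\mathbb P(\mathcal E)\le8s$.

The variable $L$ of Lemma 3.2(ii) satisfies $|L|\le\ell_j\mathbf 1_{\mathcal E}$. Hölder's inequality with exponents $8$, $8/5$ and $4$ gives
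$$\sum_{i\le m}|R^s_{ij}|=\mathbb E[LU]\le\frac{47}j\,(8s)^{5/8}\sqrt{\frac m{sv}}=\frac{47\cdot8^{5/8}}j\,s^{1/8}\sqrt{\frac mv}.$$
We sum over $s$, and note that $18+47\cdot8^{5/8}/(2^{1/8}-1)<2000$. ∎

**Theorem 4.2 (Proportionality outside the largest items).** *There is a universal constant $C$ such that, for all weights, all $q\in(0,1)$ and all $1\le k<N$,*
$$\sum_{j>k}|\varphi_j-\rho_kw_j|\le\frac C{\sqrt{kq(1-q)}},\qquad\text{where }\ \rho_k=\frac{\sum_{j>k}\varphi_j}{\sum_{j>k}w_j}.$$

*Proof.* The left-hand side is at most $2$, so we may assume $kv\ge4$. Take $\chi$ as in Lemma 4.1. By Markov's inequality,
$$\|\varphi-p\|_1\le\mathbb P\big(S(s_0q)\ge q\big)+\mathbb P\big(1-S(1-s_0(1-q))>1-q\big)\le2s_0\le\frac2{\sqrt{kv}}.$$
By (1), $1+\|\chi'\|_{L^\infty}\le3\sqrt{k/v}$. Let $k_l=2^lk$. Lemma 3.2(i), Corollary 2.3 and Lemma 4.1 give
$$b(k_l,k_{l+1})\le\frac{54}{k_l}\sqrt{\frac kv}+\frac{2000}{k_l}\sqrt{\frac{2k_l}v}\le\frac{2900\cdot2^{-l/2}}{\sqrt{kv}}.$$
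This is summable in $l$. By Proposition 3.3, $\sum_{j>k}|p_j-\tilde\rho_kw_j|$ is at most a universal multiple of $(kv)^{-1/2}$. Replacing $p$ by $\varphi$ and $\tilde\rho_k$ by $\rho_k$ adds at most $2\|\varphi-p\|_1$. ∎

## 5. Matching lower bounds

We now make the illustration of Section 1 precise. It is a finite version of an oceanic game in the sense of [11].

**Proposition 5.1.** *Let $0<m<n$ be integers, and let $q=m/n$. There are weights with $H\le\Delta\le1/n$ such that*
$$\|\varphi-w\|_1\ge\frac1{2\sqrt{nv}},\qquad\text{and}\qquad\sum_{j>k}|\varphi_j-\rho_kw_j|\ge\frac1{4\sqrt{nv}}\quad\text{for all }1\le k\le n/2.$$

*Proof.* Let $0<\eta<1/(n+1)$, and let $M$ be a multiple of $n$. Take $n$ large items of weight $(1-\eta)/n$ and $M$ small items of weight $\eta/M$. A set of $x$ large and $y$ small items has weight
$$q+(1-\eta)\frac{x-m}n+\eta\Big(\frac yM-q\Big).$$
Since $\eta<(1-\eta)/n$, this set reaches $q$ if and only if $x>m$, or $x=m$ and $y\ge qM$. The crossing item is therefore small exactly when $m$ large items have arrived at the arrival time of the $(qM)$th small item.

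That time is independent of the large items, and tends to $q$ in probability as $M\to\infty$. The total index $\Phi$ of the small items thus converges to
$$\binom nmq^m(1-q)^{n-m}\ge\frac1{\sqrt{8nv}},$$
where the inequality is the Stirling estimate of [10, Chapter 10, Lemma 7].

Now $\|\varphi-w\|_1\ge2(\Phi-\eta)$. For $k\le n/2$, we have $W_k\ge1/2$ and hence $\rho_k\le2$, so the second sum in the statement is at least $\Phi-2\eta$. Since $1/\sqrt8>1/4$, both claims follow by taking $\eta$ small and $M$ large. ∎

The first inequality gives $\|\varphi-w\|_1\ge\frac12\sqrt{\Delta/v}\ge\frac12\sqrt{H/v}$. The $\ell_1$ bound of Theorem 3.4 is therefore optimal in its joint dependence on $w$ and $q$, and the best $K$ in Proposition 1.1 has order $\varepsilon^{-2}$. Taking $q=1/2$ and $n\to\infty$ rules out a linear bound as in Proposition 1.2, with any constant. Taking $k=\lfloor n/2\rfloor$ shows that Theorem 4.2 is optimal as well.

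**Remark 5.2.** For fixed $q$, the Euclidean bound of Theorem 3.4 also has the right order. Take one item of weight $\Delta<\min(q,1-q)$, and split the remaining weight equally among $M$ items. As $M\to\infty$, we have $H\to\Delta^2$ and $\varphi_1\to\Delta/(1-\Delta)$, so that $\varphi_1-w_1\to\Delta^2/(1-\Delta)$.

## 6. Discussion

We first record some direct consequences. The quantity $H$ is the Herfindahl index of the weights. By Theorem 3.4, the simplest approach to the inverse Shapley value problem, which takes the weights equal to the desired indices, has total error $O(\sqrt H)$ at $q=1/2$. For a single voter, the Euclidean bound gives
$$|\varphi_j/w_j-1|\le\frac{120H}{vw_j}.$$
Penrose's proportionality thus holds for every voter whose weight is large compared with $H/v$, without the replication assumption of [9].

Theorem 4.2 also limits the power that very small items can hold. Since $\rho_k\le1/W_k$, for all $1\le k\le m<N$ we have
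$$\sum_{j>m}\varphi_j\le\frac{W_m}{W_k}+\frac C{\sqrt{kv}}.$$
This is a finite, quantitative counterpart of the theorem of Berbee [4], according to which no power escapes to infinity in a countable weighted majority game.

Two questions remain. First, our constants are far from optimal, and the $\ell_1$ bound of Theorem 3.4 is informative only when $H/v<1/40000$. The example of Section 5 shows that $400$ cannot be replaced by a number below $\sqrt{2/\pi}$, and we do not know the best value. Second, Theorem 4.2 describes how the small items share their power, but not how much they hold in total. It would be useful to know whether replacing all but the $k$ heaviest items by an ocean of the same mass changes the $k$ leading indices by $O((kv)^{-1/2})$ in $\ell_1$. Our argument does not prove this.
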